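# A short proof of Tsui's limit theorem for harmonic sums at Carlitz torsion points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsui proved that finite multiple harmonic $u$-series at Carlitz torsion points converge to Thakur's multiple zeta values and reduce to finite multiple zeta values. We give a short proof that uses only the basic properties of the Carlitz exponential. One termwise inequality gives the convergence for all integer indices at once, with an explicit error bound. We also prove the two other theorems in Tsui's introduction, using a shorter proof of the shuffle relations.

## 1. Introduction

### Notation

Let $r$ be a power of a prime $p$. Put $A=\mathbb F_r[\theta]$ and $K=\mathbb F_r(\theta)$, with $|a|=r^{\deg a}$. Let $\mathbb C_\infty$ be the completion of an algebraic closure of $\mathbb F_r((1/\theta))$.

The Carlitz polynomials $C_a(u)\in A[u]$ are $\mathbb F_r$-linear in $a\in A$ and are determined by
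$$C_1(u)=u,\qquad C_\theta(u)=\theta u+u^r,\qquad C_{ab}=C_a\circ C_b .$$
For monic $a$, the polynomial $C_a$ is monic of degree $|a|$, with lowest term $au$. The Carlitz exponential is the additive entire function
$$\exp_C(z)=\sum_{i\ge0}\frac{z^{r^i}}{D_i},\qquad D_i=\prod_{j=0}^{i-1}(\theta^{r^i}-\theta^{r^j}).$$
The only results we quote are Carlitz's basic facts ([2]; see [4, Ch. 3]):
$$C_a(\exp_C z)=\exp_C(az),\qquad \ker\exp_C=\tilde\pi A,\qquad |\tilde\pi|=r^{r/(r-1)}. \tag{1}$$
Here $\tilde\pi$ is the Carlitz period. For nonconstant $\mathfrak n\in A$, put $\lambda_{\mathfrak n}=\exp_C(\tilde\pi/\mathfrak n)$.

Following Tsui [9], put $[a]_u=C_a(u)/u\in A[u]$. This is $\mathbb F_r$-linear in $a$, and $[a]_0=a$. A *chain* is a tuple $\mathbf a=(a_1,\dots,a_m)$ of monic polynomials with $\deg a_1>\dots>\deg a_m$. For $\mathbf s=(s_1,\dots,s_m)\in\mathbb Z^m$, define
$$H_{<d}(\mathbf s;u)=\sum_{\substack{\text{chains }\mathbf a\\ \deg a_1<d}}\ \prod_{j=1}^m[a_j]_u^{-s_j},\qquad S_{<d}(\mathbf s)=H_{<d}(\mathbf s;0).$$
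Thakur's multiple zeta value and the finite multiple zeta value are
$$\zeta_A(\mathbf s)=\lim_{d\to\infty}S_{<d}(\mathbf s),\qquad
\zeta_{\mathcal A_K}(\mathbf s)=\big(S_{<\deg v}(\mathbf s)\bmod v\big)_v\in\prod_vA/(v)\Big/\bigoplus_vA/(v),$$
where $v$ runs over the monic irreducible polynomials. For the empty index all these quantities are $1$, so we assume $m\ge1$.

### The theorem

**Theorem 1.** *Let $\mathbf s\in\mathbb Z^m$, and put $c=\prod_{j:\,s_j\le0}r^{s_j(s_j-1)}$, so that $c=1$ if all $s_j$ are positive.*

**(a)** *For every nonconstant $\mathfrak n\in A$,*
$$\big|H_{<\deg\mathfrak n}(\mathbf s;\lambda_{\mathfrak n})-\zeta_A(\mathbf s)\big|\le \frac{c}{|\mathfrak n|}.$$
*In particular, $H_{<\deg\mathfrak n}(\mathbf s;\lambda_{\mathfrak n})\to\zeta_A(\mathbf s)$ as $\deg\mathfrak n\to\infty$.*

**(b)** *For every monic irreducible $v$, we have $H_{<\deg v}(\mathbf s;\lambda_v)\in A[\lambda_v]$ and $A[\lambda_v]/(\lambda_v)\cong A/(v)$. Under this identification,*
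$$\big(H_{<\deg v}(\mathbf s;\lambda_v)\bmod\lambda_v\big)_v=\zeta_{\mathcal A_K}(\mathbf s).$$

### Previous work

The limit in (a), together with (b), is the main result of Tsui [9, Theorems 1.6 and 1.7, restated as 3.18 and 3.19]. It is the function field analogue of a theorem of Bachmann, Takeyama and Tasaka [1], and it motivates the Kaneko–Zagier-type conjecture studied in [10]. I know of no proof other than the one in [9].

The work lies in (a). Tsui starts from the absolute values of $\lambda_{\mathfrak n}$ and of all coefficients of all the $C_a$, and estimates the difference $[a]_{\lambda_{\mathfrak n}}-a$. A binomial series carries this estimate to powers, and a telescoping identity carries it to products. The resulting exponents are then maximized over three parameters. This settles positive indices. For other indices, a second argument splits the sum at the first non-positive entry, quotes a vanishing theorem, and repeats the estimate.

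### What is new

We estimate the *ratio* $[a]_{\lambda_{\mathfrak n}}/a$, which can be read off from the exponential. It lies in a multiplicative group of elements close to $1$, so products and powers of either sign need no further estimate. The coefficient formulas, the binomial series, the telescoping identity, the maximization and the second limit argument all disappear.

The proof also gives an explicit bound for all integer indices. For positive indices, the order $1/|\mathfrak n|$ is already implicit in Tsui's proof. For other indices, no rate is given there.

For (b) we use the same congruence as Tsui. We replace the quoted results on integers, units and ramification in Carlitz cyclotomic fields by a few lines of the classical cyclotomic-unit argument (cf. [5, Ch. 12]).

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement covering the remaining two theorems in the introduction of [9].

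## 2. Proof of Theorem 1(a)

Write $\lambda=\lambda_{\mathfrak n}$, $\mathbf a^{-\mathbf s}=\prod_j a_j^{-s_j}$ and $[\mathbf a]^{-\mathbf s}=\prod_j[a_j]_\lambda^{-s_j}$.

**Step 1: the ratio.** The series
$$g(z)=\frac{\exp_C(\tilde\pi z)}{\tilde\pi z}=1+\sum_{i\ge1}\frac{\tilde\pi^{r^i-1}}{D_i}\,z^{r^i-1}$$
has coefficients of absolute value at most $1$, because
$$\log_r|\tilde\pi^{r^i-1}|=r+r^2+\dots+r^i\le ir^i=\log_r|D_i|.$$
So for $|z|\le\rho<1$, the value $g(z)$ lies in the multiplicative group $U_\rho=\{x:|x-1|\le\rho\}$. By (1), for $a\ne0$,
$$\frac{[a]_\lambda}{a}=\frac{g(a/\mathfrak n)}{g(1/\mathfrak n)}.$$
For a chain with $|a_1|<|\mathfrak n|$, all the ratios $[a_j]_\lambda/a_j$ therefore lie in the group $U_{|a_1/\mathfrak n|}$. Hence
$$\left|\frac{[\mathbf a]^{-\mathbf s}}{\mathbf a^{-\mathbf s}}-1\right|\le\frac{|a_1|}{|\mathfrak n|}. \tag{2}$$

**Step 2: terms that cancel.** We use a classical observation (cf. [7, §5.1]). For $0\le k<e$ and any $u$,
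$$\sum_{a\text{ monic},\ \deg a=e}[a]_u^k=\sum_{\varepsilon_0,\dots,\varepsilon_{e-1}\in\mathbb F_r}\Big([\theta^e]_u+\sum_{i<e}\varepsilon_i[\theta^i]_u\Big)^k=0 .$$
Indeed, each monomial in the expansion omits some $\varepsilon_i$, and summing over that variable multiplies it by $r=0$.

The sum over chains with prescribed degrees factors into the sums over the individual $a_j$. So in both $H_{<d}$ and $S_{<d}$ we may keep only the chains in
$$T=\{\mathbf a:\ \deg a_j\le -s_j\text{ for every $j$ with }s_j\le0\}.$$
For $\mathbf a\in T$ we have $\prod_j|a_j|^{1-s_j}\le c$, and therefore
$$|\mathbf a^{-\mathbf s}|\le \frac{c}{|a_1|}. \tag{3}$$
In particular, the series $\sum_{\mathbf a\in T}\mathbf a^{-\mathbf s}$ converges, and its sum is $\zeta_A(\mathbf s)$.

**Step 3: comparison.** We now have
$$H_{<\deg\mathfrak n}(\mathbf s;\lambda)-\zeta_A(\mathbf s)
=\sum_{\substack{\mathbf a\in T\\|a_1|<|\mathfrak n|}}\big([\mathbf a]^{-\mathbf s}-\mathbf a^{-\mathbf s}\big)\;-\sum_{\substack{\mathbf a\in T\\|a_1|\ge|\mathfrak n|}}\mathbf a^{-\mathbf s}.$$
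Every term has absolute value at most $c/|\mathfrak n|$. In the first sum this is the product of (2) and (3), and in the second it follows from (3). The ultrametric inequality finishes the proof. ∎

## 3. Proof of Theorem 1(b)

Put $\lambda=\lambda_v$ and $R=A[\lambda]$. Let $a$ run over the $|v|-1$ nonzero polynomials of degree less than $\deg v$.

Given $a$, choose $b\in A$ with $ab\equiv1\pmod v$. By (1), $\lambda=C_b(C_a(\lambda))\in C_a(\lambda)R$. Thus $[a]_\lambda$ is a unit of $R$.

Also by (1), the elements $C_a(\lambda)=\lambda[a]_\lambda$ are distinct roots of $[v]_u$. This polynomial is monic of degree $|v|-1$ and has constant term $v$. So $R$ is integral over $A$, and
$$v=\pm\lambda^{|v|-1}\prod_a[a]_\lambda .$$
Since $1/v$ is not integral over $A$, the element $\lambda$ is not a unit of $R$. The surjection $A\to R/\lambda R$ thus has nonzero target and kills $v$. It therefore induces an isomorphism $A/(v)\cong R/\lambda R$.

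Finally, $[a]_\lambda\equiv[a]_0=a\pmod{\lambda R}$. Since the $[a]_\lambda$ are units, $H_{<\deg v}(\mathbf s;\lambda)$ lies in $R$ and reduces term by term to $S_{<\deg v}(\mathbf s)\bmod v$. ∎

## 4. Supplement: the expansion and derivation theorems

We now prove Theorems 1.8 and 1.9 of [9]. The expansion in §4.1 and the bracket in §4.3 are Tsui's. The simplification here is in §4.2.

### 4.1. The formal expansion

Let $F(X,t)\in1+tK[X][[t]]$ and put $\langle a\rangle=aF(a,t)$. For $s\in\mathbb Z$ write
$$F^{-s}=\sum_{k\ge0}\binom{-s}{k}(F-1)^k=\sum_{n,i\ge0}c^{(s)}_{n,i}X^it^n .$$
Multiply out $\prod_j\langle a_j\rangle^{-s_j}$ and sum over the chains with $\deg a_1<d$. The coefficient of each power of $t$ is a fixed finite linear combination of sums $S_{<d}(\mathbf s-\mathbf i)$, and these converge by Step 2. So, coefficientwise,
$$\lim_{d\to\infty}\sum_{\deg a_1<d}\ \prod_j\langle a_j\rangle^{-s_j}
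=\sum_{\mathbf n,\mathbf i\in\mathbb Z_{\ge0}^m}\Big(\prod_jc^{(s_j)}_{n_j,i_j}\Big)\zeta_A(\mathbf s-\mathbf i)\,t^{n_1+\dots+n_m}. \tag{4}$$

Write the formal inverse of $\exp_C$ as $\log_C u=\sum_k\ell_ku^{r^k}$, with $\ell_k\in K$. Since $C_a(u)=\exp_C(a\log_Cu)$, we have $[a]_u=aF(a,u^{r-1})$ for
$$F=\sum_{k\ge0}\ \sum_{j=0}^k\frac{\ell_{k-j}^{\,r^j}}{D_j}\,X^{r^j-1}\,t^{(r^k-1)/(r-1)} .$$
Every monomial $X^it^n$ of this $F$, and hence of $F^{-s}$, has $i\le n(r-1)$. With the constants $c^{(s)}_{n,i}\in K$ attached to this $F$, formula (4) reads as follows.

**Theorem 2** ([9, Theorem 1.8]). *For $\mathbf s\in\mathbb Z^m$, the coefficientwise limit $\zeta_u(\mathbf s)=\lim_dH_{<d}(\mathbf s;u)$ exists in $\mathbb C_\infty[[u]]$ and equals*
$$\sum_{N\ge0}u^{N(r-1)}\sum_{n_1+\dots+n_m=N}\ \sum_{0\le i_j\le n_j(r-1)}\Big(\prod_jc^{(s_j)}_{n_j,i_j}\Big)\zeta_A(\mathbf s-\mathbf i).$$

### 4.2. The shuffle relations

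Let $\mathcal R$ be the $\mathbb F_p$-vector space on the words $x_{\mathbf s}=x_{s_1}\cdots x_{s_m}$ with all $s_j\ge1$, including the empty word $1$. The bilinear product $*$ has identity $1$. For words $W=x_kw$ and $W'=x_lw'$ it is defined recursively by
$$W*W'=x_k(w*W')+x_l(W*w')+x_{k+l}(w*w')+\sum_{i+j=k+l}\Delta^j_{k,l}\,x_i\big((w*w')*x_j\big). \tag{5}$$
Here and below $i,j\ge1$ in such sums, and
$$\Delta^j_{k,l}=\begin{cases}(-1)^{k-1}\binom{j-1}{k-1}+(-1)^{l-1}\binom{j-1}{l-1}&\text{if }(r-1)\mid j,\\[2pt]0&\text{otherwise.}\end{cases}$$

**Proposition 3.** *Let $a\mapsto\langle a\rangle$ be an $\mathbb F_r$-linear map from $A$ to a commutative $\mathbb F_r$-algebra. Suppose that $\langle a\rangle$ is a unit for every nonzero $a$ of degree less than $d$. Define a linear map $Z_d$ on $\mathcal R$ by*
$$Z_d(1)=1,\qquad Z_d(x_{\mathbf s})=\sum_{\deg a_1<d}\ \prod_j\langle a_j\rangle^{-s_j},$$
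*the sum being over chains. Then $Z_d(W*W')=Z_d(W)Z_d(W')$ for all $W,W'\in\mathcal R$.*

For $\langle a\rangle=a$ this is due to Shi [6], building on Thakur [8], Chen [3] and a formula proposed by Yamamoto. The version for general brackets is [9, Theorem 3.10], proved there by induction on depth. We keep Chen's partial-fraction step but induct on $d$, as one can for classical harmonic sums. This avoids rearranging nested sums.

*Proof.* We may assume that $W=x_kw$ and $W'=x_lw'$ are nonempty words. For $d=0$ both sides vanish. To pass from $d$ to $d+1$, write $Z=Z_d$, and let $h_k$ be the sum of $\langle a\rangle^{-k}$ over monic $a$ of degree $d$. Then
$$Z_{d+1}(x_kV)=Z(x_kV)+h_kZ(V)\qquad(k\ge1,\ V\in\mathcal R). \tag{6}$$

We use the partial-fraction identity
$$\frac1{x^ky^l}=\sum_{i+j=k+l}\left(\frac{(-1)^l\binom{j-1}{l-1}}{x^i(x-y)^j}+\frac{(-1)^k\binom{j-1}{k-1}}{y^i(y-x)^j}\right).$$
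It holds in $\mathbb Z[x^{\pm1},y^{\pm1},(x-y)^{-1}]$, as one sees by fixing $x-y$ and comparing principal parts at $x=0$ and $y=0$.

Put $x=\langle a\rangle$ and $y=\langle b\rangle$, and sum over distinct monic $a,b$ of degree $d$. When one of $a,b$ is fixed, their difference $f$ runs over all nonzero polynomials of degree less than $d$. The sum $\sum_f\langle f\rangle^{-j}=\sum_{\varepsilon\in\mathbb F_r^\times}\varepsilon^{-j}Z(x_j)$ is $-Z(x_j)$ if $(r-1)\mid j$, and is $0$ otherwise. Adding the terms with $a=b$ gives
$$h_kh_l=h_{k+l}+\sum_{i+j=k+l}\Delta^j_{k,l}\,h_iZ(x_j). \tag{7}$$

Now apply (6) to each term of (5), and use the multiplicativity of $Z$ and then (7):
$$\begin{aligned}
Z_{d+1}(W*W')&=Z(W)Z(W')+h_kZ(w)Z(W')+h_lZ(W)Z(w')+h_kh_lZ(w)Z(w')\\
&=\big(Z(W)+h_kZ(w)\big)\big(Z(W')+h_lZ(w')\big)\\
&=Z_{d+1}(W)\,Z_{d+1}(W').\qquad∎
\end{aligned}$$

### 4.3. The Hasse–Schmidt derivation

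Let $\mathfrak Z_\infty$ be the $K$-algebra generated by the values $\zeta_A(\mathbf s)$ with all $s_j\ge1$. Define $\mathbb F_p$-linear maps $\mathcal D_N$ on $\mathcal R$ by $\mathcal D_N(1)=\delta_{N,0}$ and
$$\mathcal D_N(x_{\mathbf s})=\sum_{\substack{\mathbf n\in\mathbb Z_{\ge0}^m\\ n_1+\dots+n_m=N}}\ \prod_j\binom{-s_j}{n_j}\ \zeta_A\big(\mathbf s-(r-1)\mathbf n\big).$$
In particular, $\mathcal D_0(x_{\mathbf s})=\zeta_A(\mathbf s)$.

**Theorem 4** ([9, Theorem 1.9]). *The maps $\mathcal D_N$ take values in $\mathfrak Z_\infty$, and*
$$\mathcal D_N(W*W')=\sum_{k=0}^N\mathcal D_k(W)\,\mathcal D_{N-k}(W')\qquad(W,W'\in\mathcal R).$$

*Proof.* Take $F=1+X^{r-1}t$. The bracket $\langle a\rangle=a+a^rt$ is $\mathbb F_r$-linear, and it is a unit of $K[[t]]$ for $a\neq0$. By (4), the maps $Z_d$ converge coefficientwise to $\sum_N\mathcal D_Nt^N$. This limit is multiplicative by Proposition 3, and comparing coefficients of $t^N$ gives the identity.

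It remains to see that $\zeta_A(\mathbf s)\in\mathfrak Z_\infty$ for every $\mathbf s\in\mathbb Z^m$. For a positive index, let $\zeta_{\ge e}$ denote the sum over chains with $\deg a_m\ge e$, and put $\zeta_{\ge e}(\varnothing)=1$. Then
$$\zeta_{\ge e}(\mathbf s)=\zeta_A(\mathbf s)-\sum_{a\text{ monic},\ \deg a<e}a^{-s_m}\,\zeta_{\ge1+\deg a}(s_1,\dots,s_{m-1}),$$
so $\zeta_{\ge e}(\mathbf s)\in\mathfrak Z_\infty$ by induction on $m$. For any other index, let $s_j$ be the first non-positive entry. The chains in the set $T$ of Step 2 have only finitely many possible tails $(a_j,\dots,a_m)$. Hence $\zeta_A(\mathbf s)$ is a finite $K$-linear combination of values $\zeta_{\ge e}(s_1,\dots,s_{j-1})$. ∎
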